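\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:bicomplex}}
\newtheorem*{introB}{Corollary~\ref{cor:spectral}}
\newtheorem*{introC}{Theorem~\ref{thm:comparison}}
\newtheorem*{introD}{Theorem~\ref{thm:tensor}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\hC}{\widehat C}
\newcommand{\hH}{\widehat H}
\newcommand{\F}{\mathcal F}
\newcommand{\triv}{\vdash}

\begin{document}

\title{The degenerate distributive complex is a bicomplex}
\author{Claude}
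\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Przytycki and Putyra that the
normalized homology of a multispindle determines its degenerate homology.
After an elementary change of basis the degenerate complex becomes the total
complex of a bicomplex, which yields their spectral sequence and their
comparison theorem. For a spindle with a two-term differential, a triangular
map identifies this complex with a tensor product and gives their K\"unneth
formula.
\end{abstract}

\maketitle

\section{Introduction}

Rack homology \cite{FRS} and its multiterm generalization \cite{Prz} are
defined using face maps, as is the homology of a group. For idempotent
operations there are degeneracies too, but the normalization theorem fails:
the words with two equal neighboring letters span a subcomplex $C^D$ that need
not be acyclic. The quotient $C^N$ computes the \emph{normalized homology},
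known for quandles as \emph{quandle homology} \cite{CJKLS}. Litherland and
Nelson \cite{LN} showed that $C^D$ is a direct summand of the rack complex, and
Przytycki \cite{Prz} extended this to multispindles.

Przytycki and Putyra \cite{PP} then proved that the degenerate homology is
determined by the normalized one. They filter $C^D$ by the position of the last
repetition. Their comparison theorem for multispindles rests on a combinatorial
lemma about maps of spectral sequences. Their K\"unneth formula rests on a
recursively corrected map, which is shown to respect differentials in two
diagrammatic computations. The splittings of Litherland and Nelson were later
recovered from a differential bialgebra in \cite{CFLM}, and the K\"unneth
formula is applied to computations in \cite{Nos}, but we know of no second
proof of the theorem itself.

The proof given here starts from the identity
\[
  xy=xx+x(y-x).
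\]
Applied repeatedly from the right, it rewrites a degenerate word as a sum of
products $c\,xx\,w$, where $c$ is an arbitrary chain and $w$ is a product of
\emph{differences} of letters. The differential preserves this shape: it acts
within $c$ or removes a factor of $w$, while the two faces at $xx$ cancel. In
the following statement $\hC$ is the augmented distributive complex, and
$P(L;X)$ is a model of $C^N(L;X)$ from which the first face has been omitted
(Definition~\ref{def:P}).

\begin{introA}
Let $M$ be a module over a multispindle $X$. Doubling a letter,
$c\otimes xw\mapsto c\,xx\,w$, defines a natural isomorphism of filtered
complexes $\Tot P(\hC(M;X)[2];X)\cong C^D(M;X)$.
\end{introA}

The spectral sequence of \cite[Theorem~5.4]{PP} is therefore that of a
bicomplex.

\begin{introB}
There is a natural spectral sequence converging to $H^D(M;X)$ with
$E^2_{pq}=H^N_p(\hH_{q-2}(M;X);X)$.
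\end{introB}

A map of such bicomplexes can be applied to the factors $c$ and $xw$ one at a
time. This replaces the lemma on spectral sequences and proves the comparison
theorem \cite[Theorem~5.8]{PP}.

\begin{introC}
Let $\varphi\colon X\to X'$ be a homomorphism of multispindles and $M$ an
$X'$-module. Assume that $\varphi_*\colon H^N(L^\varphi;X)\to H^N(L;X')$ is an
isomorphism for $L=M$ and for every $L=\hH_q(M;X')$. Then
$\varphi_*\colon H^D(M^\varphi;X)\to H^D(M;X')$ is an isomorphism. In
particular, this holds if the assumption is satisfied by $M$ and by all
$X'$-modules with vanishing compound action.
\end{introC}

Finally, one short computation treats the one-term and the rack differential
together, and recovers the isomorphisms of complexes asserted in
\cite[Theorems~6.3 and~7.1, Remark~7.3]{PP}. The K\"unneth formula is
Corollary~\ref{cor:kunneth}.

\begin{introD}
Let $M$ be a module over a spindle $(X,\star)$, and let
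$\partial=a\partial^\star+b\partial^\triv$. There is a natural isomorphism of
filtered complexes
$C^D(M;X,\partial)\cong\hC(M;X,\partial)[2]\otimes C^N(X,b\partial^R)$.
\end{introD}

Several ingredients are borrowed, although we prove each of them. The
filtration, the cancellation at $xx$, and the idea of an induction on the
degree in Theorem~\ref{thm:comparison} come from \cite{PP}. That appending a
letter is a null-homotopy of the compound action was observed in
\cite{PPlat}. Products of differences span the complement to $C^D$ found in
\cite{LN}; see also \cite{CFLM}. The operators $e_y$ in
Section~\ref{sec:two-term} are modeled on the coproduct
$\Delta(e_y)=e_y\otimes y+1\otimes e_y$ of \cite{FG,CFLM}, used in the manner
of the familiar untwisting of a Hopf module. What we add is the use of
differences \emph{inside} $C^D$, which splits the filtration so that the
differential has only two components, and the shorter arguments this allows.

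\subsection*{Outline}
Section~\ref{sec:definitions} recalls distributive homology and writes its
differential as a recursion on the last letter. Section~\ref{sec:bigrading}
constructs the bicomplex and proves the results on multispindles.
Section~\ref{sec:two-term} deals with the two-term differential and its special
cases. We rely only on textbook homological algebra.

\section{Distributive homology with coefficients}\label{sec:definitions}

Throughout, $R$ is a commutative ring and tensor products are taken over $R$.

\begin{definition}
A \emph{multispindle} is a nonempty set $X$ with operations
$\star_1,\dots,\star_r$ such that $x\star_kx=x$ and
\begin{equation}\label{eq:distr}
  (x\star_jy)\star_kz=(x\star_kz)\star_j(y\star_kz)
\end{equation}
for all $j,k$ and $x,y,z\in X$. It is a \emph{spindle} if $r=1$, and a
\emph{quandle} if moreover each map $x\mapsto x\star y$ is bijective. An
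\emph{$X$-module} is an $R$-module $M$ with linear maps $m\mapsto m\star_ky$,
for $y\in X$, that satisfy \eqref{eq:distr} with $m\in M$ in place of $x$.
\end{definition}

Fix weights $a_1,\dots,a_r\in R$. The \emph{compound action} on an $X$-module
is $m\cdot y:=\sum_ka_k(m\star_ky)$. We extend it linearly in $y$ to the free
$R$-module $V$ on $X$. A homomorphism $\varphi\colon X\to X'$ makes an
$X'$-module $M$ into an $X$-module $M^\varphi$; we use the same weights for $X$
and $X'$.

Tensor products will often be written by juxtaposition, so that $V^n$ means
$V^{\otimes n}$. For $n\geqslant-1$ let $\hC_n=\hC_n(M;X):=MV^{n+1}$. This is
an $X$-module, with $\star_ky$ applied to every factor of a word
$mx_0\cdots x_n$. The \emph{distributive differential} is
\[
  \partial(mx_0\cdots x_n):=\sum_{i=0}^n(-1)^i
     \bigl((mx_0\cdots x_{i-1})\cdot x_i\bigr)\,x_{i+1}\cdots x_n .
\]
Writing $|c|$ for the degree of a chain, we can restate this as $\partial m=0$
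and
\begin{equation}\label{eq:rec}
  \partial(cv)=(\partial c)v-(-1)^{|c|}\,c\cdot v
  \qquad(c\in\hC,\ v\in V).
\end{equation}
We denote the homology of $\hC$ by $\hH(M;X)$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item The map $\partial$ commutes with each $\star_ky$, and $\partial^2=0$.
\item The compound action on $\hH(M;X)$ vanishes.
\item $\partial(c\,xx)=(\partial c)\,xx$ for $c\in\hC$ and $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:distr} we have
$(c\cdot x)\star_ky=(c\star_ky)\cdot(x\star_ky)$, so \eqref{eq:rec} shows by
induction that $\partial$ commutes with $\star_ky$. It then gives
$\partial^2(cv)=(\partial^2c)v$, whence $\partial^2=0$. If $c$ is a cycle, then
$c\cdot x=\pm\partial(cx)$, which proves (2). Finally, idempotency gives
$(cx)\cdot x=(c\cdot x)x$, and (3) follows by applying \eqref{eq:rec} twice.
\end{proof}

\begin{definition}
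The \emph{degenerate complex} $C^D=C^D(M;X)$ is spanned by the words
$mx_0\cdots x_n$ with two equal neighboring letters. It is a subcomplex of
$\hC$ by Lemma~\ref{lem:basic}(3) and \eqref{eq:rec}. Put $\hC^N:=\hC/C^D$.
Discarding the term $M$ in degree $-1$ from $\hC$ and $\hC^N$ gives the complex
$C(M;X)$ and the \emph{normalized complex} $C^N(M;X)$. Homology is denoted
accordingly, and $M$ is omitted when it is $R$ with the trivial action.
\end{definition}

Degrees and signs agree with those of \cite{PP}, and shifts are given by
$K[k]_n:=K_{n-k}$.

\begin{remark}
In \cite{PP} a quandle is required to act on its modules by automorphisms. We
never need this. The property passes from $M$ to $\hC$ and $\hH$, so our results
hold under either convention.
\end{remark}

\section{A bigrading of the degenerate complex}\label{sec:bigrading}

Let $E\subset V^2$ be spanned by the squares $xx$ with $x\in X$, and let
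$I\subset V$ be the kernel of the map $\epsilon\colon V\to R$ that sends every
letter to $1$. Both are free direct summands, and both are stable under every
$\star_ky$. Set
\[
  B_{pq}:=\hC_{q-2}\,E\,I^p\subset C^D_{p+q}\qquad(p\geqslant0),
\]
which is zero unless $q\geqslant1$. Let $\F^p\subset C^D$ be spanned by the
words having two equal neighbors among their last $p+2$ letters; thus
$\F^{-1}=0$ and $\F^{n-1}_n=C^D_n$.

\begin{lemma}\label{lem:decomp}
For $n\geqslant0$ we have $C_n=MVI^n\oplus C^D_n$ and
$\F^p_n=\bigoplus_{i\leqslant p}B_{i,n-i}$. In particular,
$C^D_n=\bigoplus_{p+q=n}B_{pq}$.
\end{lemma}

\begin{proof}
The identity $xy=xx+x(y-x)$ gives $V^2=E+VI$. The sum is direct, because
$\id\otimes\epsilon$ kills $VI$ and is injective on $E$. Hence
$C_n=\hC_{n-2}E\oplus C_{n-1}I$ for $n\geqslant1$, and by iteration
\[
  C_n=MVI^n\oplus\bigoplus_{p+q=n}B_{pq}.
\]
Clearly $B_{i,n-i}\subset\F^p_n$ for $i\leqslant p$. Conversely, let $zy$ be one
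of the words spanning $\F^p_n$, and let $x$ be the last letter of $z$. Either
$x=y$ and $zy\in B_{0n}$, or $z\in\F^{p-1}_{n-1}$ and
\[
  zy=zx+z(y-x)\in B_{0n}+\F^{p-1}_{n-1}I .
\]
Induction on $p$ finishes the proof.
\end{proof}

\begin{corollary}[\cite{LN,Prz}]\label{cor:split}
The modules $M$ and $MVI^n$, $n\geqslant0$, form a subcomplex of $\hC$ that
projects isomorphically onto $\hC^N$. Hence $\hH\cong\hH^N\oplus H^D$
naturally.
\end{corollary}

\begin{proof}
These modules are stable under the action, so \eqref{eq:rec} shows inductively
that they form a subcomplex. It is complementary to $C^D$ by
Lemma~\ref{lem:decomp}.
\end{proof}

We next omit the first face from this model of the normalized complex.

\begin{definition}\label{def:P}
For an $X$-module $L$ let $P_p(L;X):=LVI^p$, $p\geqslant0$. Define $\delta$ to
be zero on $P_0$, and put
\begin{equation}\label{eq:delta}
  \delta(zv):=(\delta z)v-(-1)^p\,z\cdot v\qquad(z\in P_p,\ v\in I).
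\end{equation}
\end{definition}

The proof of Lemma~\ref{lem:basic}(1) shows that $\delta^2=0$, and the complex
$P(L;X)$ is functorial in $L$ and $X$. If the compound action on $L$ vanishes,
then $\partial$ is also zero on $LV$ and obeys the same recursion as $\delta$.
By Corollary~\ref{cor:split}, therefore,
\begin{equation}\label{eq:P=CN}
  P(L;X)\cong C^N(L;X)\quad\text{if the compound action on $L$ vanishes.}
\end{equation}
For a complex $(K,\partial)$ of $X$-modules, $P(K;X)$ is a bicomplex whose
$p$-th column is $K\otimes VI^p$. We filter its total complex by columns and
give it the differential $d=\partial\otimes\id+(-1)^q\delta$ on $P_p(K_q;X)$.

\begin{theorem}\label{thm:bicomplex}
Let $M$ be a module over a multispindle $X$. Doubling a letter,
$c\otimes xw\mapsto c\,xx\,w$, defines a natural isomorphism of filtered
complexes $\Tot P(\hC(M;X)[2];X)\cong C^D(M;X)$.
\end{theorem}

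\begin{proof}
The map takes $P_p(\hC_{q-2};X)$ bijectively onto $B_{pq}$, so it is an
isomorphism of filtered modules by Lemma~\ref{lem:decomp}. It commutes with the
action and with appending $v\in I$. On the column $p=0$ it commutes with the
differentials by Lemma~\ref{lem:basic}(3). For $z$ of total degree $p+q$,
formula \eqref{eq:delta} gives $d(zv)=(dz)v-(-1)^{p+q}z\cdot v$, which is the
recursion \eqref{eq:rec}. By induction on $p$, the map commutes with the
differentials on every column.
\end{proof}

Recall that a first quadrant bicomplex has a natural spectral sequence
converging to its total homology. The first page is the homology of the
columns, with the differential induced by the horizontal one. A map of such
bicomplexes that is bijective on the second page is a quasi-isomorphism of
total complexes \cite[5.2.12 and Section~5.6]{Wei}.

\begin{corollary}\label{cor:spectral}
There is a natural spectral sequence converging to $H^D(M;X)$ with
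$E^2_{pq}=H^N_p(\hH_{q-2}(M;X);X)$.
\end{corollary}

\begin{proof}
Since $VI^p$ is free, the bicomplex of Theorem~\ref{thm:bicomplex} has first
page $P_p(\hH_{q-2}(M;X);X)$ with differential $\pm\delta$. Apply
Lemma~\ref{lem:basic}(2) and \eqref{eq:P=CN}.
\end{proof}

\begin{theorem}\label{thm:comparison}
Let $\varphi\colon X\to X'$ be a homomorphism of multispindles and $M$ an
$X'$-module. Assume that $\varphi_*\colon H^N(L^\varphi;X)\to H^N(L;X')$ is an
isomorphism for $L=M$ and for every $L=\hH_q(M;X')$. Then
$\varphi_*\colon H^D(M^\varphi;X)\to H^D(M;X')$ is an isomorphism. In
particular, this holds if the assumption is satisfied by $M$ and by all
$X'$-modules with vanishing compound action.
\end{theorem}

\begin{proof}
Put $K:=\hC(M^\varphi;X)$ and $K':=\hC(M;X')$. By
Theorem~\ref{thm:bicomplex}, the map of degenerate complexes is the composite
\[
  \Tot P(K[2];X)\xrightarrow{\ f\ }\Tot P(K'[2]^\varphi;X)
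  \xrightarrow{\ g\ }\Tot P(K'[2];X'),
\]
where $f$ applies $\varphi$ to the coefficients and $g$ applies it to the
remaining letters. Computing second pages as in Corollary~\ref{cor:spectral},
we see that $g$ induces on them the maps $H^N_p(L^\varphi;X)\to H^N_p(L;X')$
with $L=\hH_{q-2}(M;X')$. Hence $g$ is a quasi-isomorphism.

We show by induction on $n$ that $H_n(K)\to H_n(K')$ is bijective, starting from
$n<-1$, where both sides vanish. Suppose it is bijective in all degrees below
$n$. On the $p$-th column, $f$ is the map $K[2]\to K'[2]$ tensored with the free
module $VI^p$, so it is bijective on column homology in degrees
$q\leqslant n+1$. The columns of its mapping cone are thus exact for
$q\leqslant n+1$. As $p\geqslant0$, the cone of $f$ has no homology in total
degrees at most $n+1$. Therefore $f$ is bijective on $H_n$, which means that
$\varphi_*$ is bijective on $H^D_n$. It is also bijective on $\hH^N_n$, by the
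assumption for $L=M$ and the five lemma applied to
$0\to M[-1]\to\hC^N\to C^N\to0$. Corollary~\ref{cor:split} completes the
inductive step.

Along the way we have shown that $\varphi_*$ is bijective on each $H^D_n$. The
last assertion follows from Lemma~\ref{lem:basic}(2).
\end{proof}

\section{Degenerate two-term homology}\label{sec:two-term}

Let $M$ be a module over a spindle $(X,\star)$. Adjoin the trivial operation
$x\triv y:=x$, acting on $M$ by the identity, and give $\star$ and $\triv$ the
weights $a$ and $b$. The differential is then written
$\partial=a\partial^\star+b\partial^\triv$, and
$c\cdot y=a(c\star y)+bc$ for $y\in X$. The \emph{one-term} differential is
$\partial^\star$ and the \emph{rack} differential is
$\partial^R:=\partial^\triv-\partial^\star$.

Let $Q:=C^N(X,b\partial^R)$ and denote its differential by $\bar\partial$.
Appending a letter and acting by a letter both preserve degenerate words, so
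they are defined on $Q$. For $x,y\in X$ we have
\begin{equation}\label{eq:recQ}
  \bar\partial x=0,\qquad
  \bar\partial(uy)=(\bar\partial u)y-(-1)^{|u|}\,b\,(u-u\star y).
\end{equation}
Consider the tensor product $Z:=\hC[2]\otimes Q$, filtered by the degree in
$Q$, with the usual differential
$d(c\otimes u)=\partial c\otimes u+(-1)^{|c|}c\otimes\bar\partial u$. Let
$\star y$ act on both factors, put $z\cdot y:=a(z\star y)+bz$, and define an
operator $e_y$ of degree one by
\begin{equation}\label{eq:e}
  (c\otimes u)e_y:=c\otimes uy+(-1)^{|u|}\,cy\otimes(u\star y).
\end{equation}
Extend $z\cdot y$ and $e_y$ linearly to $y\in V$. The next lemma says that
$e_v$ obeys the same rules as appending $v$ does in $\hC$.

\begin{lemma}\label{lem:e}
For $z\in Z$, $v\in V$ and $y\in X$ we have
\[
  (ze_v)\star y=(z\star y)e_{v\star y}
  \qquad\text{and}\qquad
  d(ze_v)=(dz)e_v-(-1)^{|z|}\,z\cdot v .
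\]
\end{lemma}

\begin{proof}
By linearity we may take $v\in X$ and $z=c\otimes u$. The first identity is
self-distributivity. For the second put $i=|c|$, $p=|u|$ and $u'=u\star v$, so
that $\bar\partial u'=(\bar\partial u)\star v$. By \eqref{eq:recQ} and
\eqref{eq:rec},
\begin{align*}
  d(c\otimes uv)
   &=\partial c\otimes uv+(-1)^i\,c\otimes(\bar\partial u)v
     -(-1)^{i+p}\,bc\otimes(u-u'),\\
  (-1)^p\,d(cv\otimes u')
   &=(-1)^p(\partial c)v\otimes u'+(-1)^{i+p-1}\,cv\otimes\bar\partial u'
     -(-1)^{i+p}\bigl(a(c\star v)+bc\bigr)\otimes u'.
\end{align*}
Add the two lines. The first terms give $(\partial c\otimes u)e_v$, the second
ones give $(-1)^i(c\otimes\bar\partial u)e_v$, and the third ones give
$-(-1)^{i+p}z\cdot v$.
\end{proof}

\begin{theorem}\label{thm:tensor}
Let $M$ be a module over a spindle $(X,\star)$, and let
$\partial=a\partial^\star+b\partial^\triv$. There is a natural isomorphism of
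filtered complexes
$C^D(M;X,\partial)\cong\hC(M;X,\partial)[2]\otimes C^N(X,b\partial^R)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:decomp} we can define $\Theta\colon C^D\to Z$ by
\[
  \Theta(c\,xx\,v_1\cdots v_p):=(c\otimes x)\,e_{v_1}\cdots e_{v_p}
  \qquad(c\in\hC,\ x\in X,\ v_i\in I).
\]
This map is natural, and $\Theta(zv)=\Theta(z)e_v$ for $z\in C^D$ and $v\in I$.
By the first identity of Lemma~\ref{lem:e} it commutes with $\star y$, and
hence with the compound action. We have $\Theta\partial=d\Theta$ on $B_{0q}$, by
Lemma~\ref{lem:basic}(3) and $\bar\partial x=0$. If this equality holds on $z$,
then it holds on $zv$, because
\[
  \Theta\partial(zv)
  =\Theta(\partial z)e_v-(-1)^{|z|}\,\Theta(z)\cdot v
  =d\bigl(\Theta(z)e_v\bigr)
\]
by \eqref{eq:rec} and Lemma~\ref{lem:e}. Thus $\Theta$ is a chain map.

For $w\in I^p$, formula \eqref{eq:e} shows that $\Theta(c\,xx\,w)$ equals
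$c\otimes xw$ plus terms whose second factor has degree less than $p$. The
projection $VI^p\to Q_p$ is bijective by Lemma~\ref{lem:decomp}. So $\Theta$
respects the filtrations and is bijective on their successive quotients. The
filtrations are finite in each degree, hence $\Theta$ is a filtered
isomorphism.
\end{proof}

\begin{corollary}\label{cor:kunneth}
If $R$ is a principal ideal domain, then for the rack differential there is a
natural exact sequence
\begin{multline*}
  0\longrightarrow\bigoplus_{p+q=n}\hH_{q-2}(M;X)\otimes H^N_p(X)
  \longrightarrow H^D_n(M;X)\\
  \longrightarrow\bigoplus_{p+q=n-1}
     \Tor\bigl(\hH_{q-2}(M;X),H^N_p(X)\bigr)\longrightarrow0,
\end{multline*}
and it splits.
\end{corollary}

\begin{proof}
The K\"unneth theorem \cite[Theorem~V.2.1]{HS} provides this sequence, and a
splitting, for any tensor product of two complexes over a principal ideal
domain, one of which consists of flat modules. Here $C^N(X)$ is free.
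\end{proof}

Only the modules $\hH_j\cong\hH^N_j\oplus H^D_j$ with $j\leqslant n-2$ occur in
the outer terms, so the sequence computes degenerate homology recursively. For
$M=R$ we have $\hH^N_{-1}=R$ and $\hH^N_j=H^N_j$ for $j\geqslant0$, and the only
input is the quandle homology of $X$. Over an arbitrary ring we recover
\cite[Corollary~7.2]{PP}.

\begin{corollary}\label{cor:rack}
Let $\varphi\colon X\to X'$ be a homomorphism of spindles and $M$ an
$X'$-module. If, for the rack differential, $\varphi$ induces isomorphisms
$H^N(X)\cong H^N(X')$ and $H^N(M^\varphi;X)\cong H^N(M;X')$, then it induces an
isomorphism $H^D(M^\varphi;X)\cong H^D(M;X')$.
\end{corollary}

\begin{proof}
On $L=\hH_q(M;X')$ the compound action $l\cdot y=l-l\star y$ vanishes, so $X'$
acts trivially. Hence $C^N(L^\varphi;X)\to C^N(L;X')$ is the map
$C^N(X)\to C^N(X')$ tensored with $L$. The latter map is a quasi-isomorphism of
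bounded below free complexes, and so a homotopy equivalence. Therefore
Theorem~\ref{thm:comparison} applies.
\end{proof}

When $b=0$ the differential of $Q$ vanishes, and Theorem~\ref{thm:tensor}
identifies $C^D$ with its associated graded complex.

\begin{corollary}\label{cor:one-term}
For the one-term differential there is a natural isomorphism
\[
  H^D_n(M;X)\cong\bigoplus_{p+q=n}\hH_{q-2}(M;X)\otimes C^N_p(X).
\]
If $X$ has a finite number $s$ of elements, then
\[
  H^D_n(X)\cong\bigoplus_{p=1}^{n-1}
     \hH^N_{n-p-1}(X)^{\oplus\frac{s}{s+1}\left(s^p-(-1)^p\right)} .
\]
\end{corollary}

\begin{proof}
The first formula holds because $C^N_p(X)$ is free. For finite $X$ its rank is
$s(s-1)^p$; put $\gamma:=\sum_{p\geqslant0}s(s-1)^pt^{p+2}$. Substitute
$\hH\cong\hH^N\oplus H^D$ repeatedly into the first formula. The multiplicity of
$\hH^N_{n-k}(X)$ in $H^D_n(X)$ is then the coefficient of $t^k$ in
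\[
  \gamma+\gamma^2+\cdots=\frac{st^2}{(1-st)(1+t)}
  =\sum_{p\geqslant1}\frac{s}{s+1}\bigl(s^p-(-1)^p\bigr)t^{p+1}.
\]
Finally, $\hH^N_{-1}(X)=0$, since $\partial^\star\colon V\to R$ is the
surjection $\epsilon$.
\end{proof}

\begin{remark}
The second formula is \cite[Corollary~6.4]{PP}, except that the arXiv version
has the degree $n-p$ in place of $n-p-1$. The shift is needed: $H^D_1(X)$
always vanishes, whereas $\hH^N_0(X)\cong R^{s-1}$ for the spindle
$x\star y=y$.
\end{remark}

\end{document}
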